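\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{enumerate}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}

\begin{document}

\begin{abstract}
Paolini and Shelah determined which graph products of cyclic groups carry a Polish group topology, and proved that each of them is the automorphism group of a countable structure. We give a short proof of their theorem. The theory of normal forms is replaced by one lemma on finite quotients, applied to homomorphisms that kill all but one or two vertices.
\end{abstract}

\title[Polish Graph Products via Finite Quotients]{Polish Graph Products of Cyclic Groups via Finite Quotients}
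\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\begin{definition}\label{def_product}
Let $\Gamma = (V,E)$ be a graph, and let $\mathfrak{p}$ assign to each vertex a {\em color}, which is either a prime power greater than $1$ or $\infty$. The {\em graph product} $G(\Gamma,\mathfrak{p})$ is the group with generating set $V$ and relations
$$v^{\mathfrak{p}(v)} = e \quad (\mathfrak{p}(v) \neq \infty), \qquad\qquad uv = vu \quad (u \text{ adjacent to } v).$$
We write $V_c$ for the set of vertices of color $c$.
\end{definition}

One obtains the right-angled Artin groups when all colors are $\infty$, and the right-angled Coxeter groups when all colors are $2$. An uncountable free group has no Polish group topology (Shelah \cite{shelah}), and neither does an uncountable free abelian group (Solecki \cite{solecki}). Both statements also follow from an earlier theorem of Dudley \cite{dudley}. Torsion changes the picture, as the compact group $\mathbb{Z}_2^\omega$ is a right-angled Coxeter group. Paolini and Shelah settled the general case, and the purpose of this note is to simplify the proof of their result.

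\begin{theorem}[\cite{PS_cyclic}]\label{main_th}
The group $G = G(\Gamma,\mathfrak{p})$ has a Polish group topology exactly when all of the following hold:
\begin{enumerate}[(a)]
\item for some countable $A \subseteq V$, each vertex outside $A$ is adjacent to all other vertices of $\Gamma$;
\item $V_c$ is countable for all but finitely many colors $c$;
\item $V_\infty$ is countable;
\item each $V_c$ is countable or has cardinality $2^{\aleph_0}$.
\end{enumerate}
When they hold, $G$ is isomorphic to the automorphism group of a countable structure.
\end{theorem}

\begin{corollary}[\cite{PS_cyclic}]
A Polish right-angled Artin group is countable. An uncountable right-angled Coxeter group has a Polish group topology if and only if its graph has $2^{\aleph_0}$ vertices and satisfies (a).
\end{corollary}

The proof in \cite{PS_cyclic} studies supports and roots by means of normal forms. It then solves four infinite systems of equations: one for each of two ways in which (a) can fail, one for (b) and one for (c). For (d) it combines a theorem on analytic equivalence relations with Fodor's lemma. The extension to arbitrary vertex groups in \cite{PS_general} also rests on normal forms.

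Here we use nothing about $G$ beyond its presentation. If a vertex $v$ is a limit of other vertices $u$, then $u^{-1}v$ and $[a,u^{-1}v]$ tend to $e$, while a homomorphism killing $u$ does not distinguish them from $v$ and $[a,v]$. Lemma \ref{key} bounds the orders of such small elements in finite quotients, and (a), (b) and (c) follow. Condition (d) is read off from the index of one subgroup in another inside the center. The only results we quote are three textbook theorems on Baire category (Fact \ref{category}) and Pr\"ufer's theorem on bounded abelian groups.

Several ingredients have earlier sources. The small elements $u^{-1}v$ and the device of killing vertices come from \cite{PS_cyclic}, and Section \ref{positive_side} essentially follows that paper. Nested equations $x_n = h_n x_{n+1}^{k_n}$ go back to Higman \cite{higman} and Dudley \cite{dudley}, and are also the tool of \cite{shelah, PS_cyclic}. Lemma \ref{key} is in the style of Chase's lemma \cite{chase}; see \cite[Section 3]{corson} for another topological analogue. Its closest relative is the main theorem of Conner, Corson and Kent \cite[Section 2]{CCK}, who also insert exponents $0$ and $1$ (as in \cite{CC}) and separate the resulting solutions in quotients of finite exponent. They assume that the $h_n$ have commuting images, whereas we let each quotient kill the earlier $h_m$. Finally, the index used for (d) is a classical Ulm invariant, and Herzog, Paolini and Shelah \cite{HPS} control such indices in Polish modules by the same theorems of Pettis and Mycielski.

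\section{Preliminaries}

Throughout, $G = G(\Gamma,\mathfrak{p})$ and $[x,y] = xyx^{-1}y^{-1}$. We write $\mathbb{Z}_n$ for the cyclic group of order $n$, with $\mathbb{Z}_\infty = \mathbb{Z}$. Finite sets count as countable. A homomorphism {\em kills} the elements of its kernel.

\begin{definition}
A homomorphism from $G$ to a finite group is {\em finitary} if it kills all but finitely many vertices.
\end{definition}

\begin{lemma}\label{key}
Suppose that $G$ carries a Polish group topology, and let $X \subseteq G$. Then there are a finite $Y \subseteq X$, an integer $K \geq 1$ and a neighborhood $U$ of $e$ such that
$$\pi(h)^K = e \quad \text{for every } h \in X \cap U \text{ and every finitary } \pi \text{ which kills } Y.$$
\end{lemma}

\begin{proof}
Suppose not, and fix a compatible complete metric $d$. We recursively choose elements $h_n \in X$ and finitary homomorphisms $\pi_n : G \to F_n$. Put $k_n = |F_n|$ and $K_n = \prod_{m<n} k_m$. For $\varepsilon \in 2^\omega$ and $m \leq n$, define continuous maps $w^\varepsilon_{m,n} : G \to G$ by
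$$w^\varepsilon_{n,n}(x) = x, \qquad w^\varepsilon_{m,n}(x) = h_m^{\varepsilon(m)} \bigl(w^\varepsilon_{m+1,n}(x)\bigr)^{k_m} \quad (m<n).$$
At stage $n$ we require:
\begin{enumerate}[(i)]
\item $d\bigl(w^\varepsilon_{m,n}(h_n), w^\varepsilon_{m,n}(e)\bigr) < 2^{-n}$ for all $m \leq n$ and $\varepsilon \in 2^\omega$;
\item $\pi_n$ kills $h_0, \dots, h_{n-1}$, and $\pi_n(h_n)^{K_n} \neq e$.
\end{enumerate}
Only finitely many maps occur in (i), and they are determined by the earlier stages. So (i) holds for any choice of $h_n$ in some neighborhood $U$ of $e$. The failure of the lemma for $Y = \{h_m : m<n\}$, $K = K_n$ and this $U$ provides $h_n$ and $\pi_n$.

Fix $\varepsilon \in 2^\omega$. Since $w^\varepsilon_{m,n+1}(e) = w^\varepsilon_{m,n}(h_n^{\varepsilon(n)})$, condition (i) shows that the limits $x_m = \lim_n w^\varepsilon_{m,n}(e)$ exist. By continuity of multiplication,
$$x_m = h_m^{\varepsilon(m)} x_{m+1}^{k_m} \qquad (m<\omega).$$
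Apply $\pi_n$ to these equations. For $m<n$ we get $\pi_n(x_m) = \pi_n(x_{m+1})^{k_m}$ by (ii). For $m=n$ we get $\pi_n(x_n) = \pi_n(h_n)^{\varepsilon(n)}$, because $k_n = |F_n|$. Hence
$$\pi_n(x_0) = \pi_n(h_n)^{\varepsilon(n) K_n},$$
which is non-trivial precisely when $\varepsilon(n) = 1$. As $\varepsilon$ was arbitrary, the homomorphism $(\pi_n)_{n<\omega} : G \to \prod_n F_n$ has uncountable image. But it kills all but countably many vertices, so its image is countable, a contradiction.
\end{proof}

\begin{observation}\label{presentation}
\begin{enumerate}[(1)]
\item Let $D$ be a set of pairwise non-adjacent vertices. For $v \in D$ let $g_v$ be an element of a group $F$, with $g_v^{\mathfrak{p}(v)} = e$ if $\mathfrak{p}(v) \neq \infty$. Then there is a homomorphism $G \to F$ which sends each $v \in D$ to $g_v$ and kills the other vertices.
\item If $A$ is as in Theorem \ref{main_th}(a), then $G \cong H \times \bigoplus_{v \in V - A} \mathbb{Z}_{\mathfrak{p}(v)}$ for a countable group $H$.
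\end{enumerate}
\end{observation}

\begin{proof}
In (1) the defining relations are respected, since every edge has an endpoint outside $D$. In (2) the presentation of $G$ is the standard presentation of the direct product, where $H$ is the graph product over the subgraph induced on $A$.
\end{proof}

Taking $D = \{v\}$ and $F = \mathbb{Z}_{\mathfrak{p}(v)}$ in (1) shows that distinct vertices are distinct elements of $G$. We therefore regard $V$ as a subset of $G$.

\begin{proposition}\label{affine}
For all integers $r,s \geq 2$ and $K \geq 1$, some finite group has elements $\alpha, \beta$ with $\alpha^r = \beta^s = e$ and $[\alpha,\beta]^K \neq e$.
\end{proposition}

\begin{proof}
Take a prime $q > rsK$ and a finite field of characteristic $q$ over which $z^{rs}-1$ splits. It contains elements $\lambda$ and $\mu$ of multiplicative orders $r$ and $s$. The permutations $\alpha(z) = \lambda z$ and $\beta(z) = 1 + \mu(z-1)$ of this field have orders $r$ and $s$. Their commutator is the translation by $(\lambda-1)(1-\mu) \neq 0$, which has order $q > K$.
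\end{proof}

\begin{fact}[{\cite[21.6, 9.9, 19.1]{kechris}}]\label{category}
Let $P$ be a Polish group.
\begin{enumerate}[(1)]
\item (Lusin--Sierpi\'nski) Analytic subsets of $P$ have the Baire property.
\item (Pettis) If $B \subseteq P$ is non-meager and has the Baire property, then $B^{-1}B$ is a neighborhood of $e$.
\item (Mycielski) If $P$ has no isolated points, then a meager equivalence relation on $P$ has $2^{\aleph_0}$ classes.
\end{enumerate}
\end{fact}

\begin{observation}\label{index}
The index of an analytic subgroup $Q$ of a Polish group $P$ is countable or equal to $2^{\aleph_0}$.
\end{observation}

\begin{proof}
If $Q$ is non-meager, then it is open by Fact \ref{category}(1) and (2), so its index is countable. If $Q$ is meager, then $P$ has no isolated points, and the relation $x^{-1}y \in Q$ is meager because the map $(x,y) \mapsto x^{-1}y$ is continuous and open. Now Fact \ref{category}(3) applies.
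\end{proof}

\section{Negative Side}

Fix a Polish group topology on $G$. We derive conditions (a)--(d) of Theorem \ref{main_th}. Let $V'$ be the set of vertices which are not isolated in the subspace $V \subseteq G$. Since $V$ is second countable, $V - V'$ is countable.

\begin{lemma}\label{lemma_a}
All but finitely many $v \in V'$ are adjacent to all other vertices. In particular, (a) holds.
\end{lemma}

\begin{proof}
Apply Lemma \ref{key} to $X = \{[x,y] : x,y \in G\}$, obtaining $Y$, $K$ and $U$. Choose a finite $S \subseteq V$ such that each member of $Y$ is a commutator of two elements of $\langle S \rangle$. Suppose that some $v \in V' - S$ is not adjacent to a vertex $a \neq v$.

Take $\alpha$ and $\beta$ from Proposition \ref{affine} for $r = \mathfrak{p}(a)$, $s = \mathfrak{p}(v)$ and $K$, replacing an infinite color by $2$. By Observation \ref{presentation}(1) there is a finitary $\pi$ which sends $a$ to $\alpha$, sends $v$ to $\beta$, and kills the other vertices. Since $v \notin S$, the group $\pi(\langle S \rangle) \subseteq \langle \alpha \rangle$ is abelian, so $\pi$ kills $Y$.

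As $v \in V'$, we can pick a vertex $u \notin \{a,v\}$ so close to $v$ that $h = [a,u^{-1}v]$ lies in $U$. Then $[\alpha,\beta]^K = \pi(h)^K = e$, contrary to the choice of $\alpha$ and $\beta$.
\end{proof}

\begin{lemma}\label{lemma_bc}
There is $K \geq 1$ such that all but finitely many $v \in V'$ have a finite color dividing $K$. In particular, (b) and (c) hold.
\end{lemma}

\begin{proof}
Apply Lemma \ref{key} to $X = G$, obtaining $Y$, $K$ and $U$, and choose a finite $S \subseteq V$ with $Y \subseteq \langle S \rangle$. Let $v \in V' - S$. Put $s = \mathfrak{p}(v)$ if this color is finite, and $s = K+1$ otherwise. Let $\pi$ send $v$ to a generator of $\mathbb{Z}_s$ and kill the other vertices. Then $\pi$ is finitary and kills $Y$. Pick a vertex $u \neq v$ with $u^{-1}v \in U$. Then $\pi(v)^K = \pi(u^{-1}v)^K = e$, so $s$ divides $K$. This excludes $s = K+1$, and so $\mathfrak{p}(v)$ is finite and divides $K$.
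\end{proof}

\begin{lemma}\label{lemma_d}
Condition (d) holds.
\end{lemma}

\begin{proof}
Let $V_c$ be uncountable. By (c), we have $c = p^k$ with $p$ prime and $k \geq 1$. For an abelian group $B$, written additively, consider the subgroups
$$P(B) = \{x \in B : p^k x = 0\}, \qquad Q(B) = \{x \in P(B) : p^{k-1}x \in p^k B\}.$$
Both operations commute with direct sums. If $B = \mathbb{Z}_{p^k}$, then $P(B) = B$ and $Q(B) = pB$, so the quotient is $\mathbb{Z}_p$. If $B = \mathbb{Z}_{c'}$ for a color $c' \neq c$, then $P(B) = Q(B)$. Indeed, $P(B) = 0$ when $c'$ is not a power of $p$; $p^{k-1}B = 0$ when $c' = p^j$ with $j<k$; and $P(B) \subseteq pB$ when $c' = p^j$ with $j>k$.

Let $N$ be the center of $G$. By (a) and Observation \ref{presentation}(2), $N$ is the direct sum of a countable group and $\bigoplus_{v \in V-A} \mathbb{Z}_{\mathfrak{p}(v)}$. So $P(N)/Q(N)$ is the direct sum of a countable group and $\bigoplus_{v \in V_c - A} \mathbb{Z}_p$, and has cardinality $|V_c|$.

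The subgroups $N$ and $P(N)$ are closed in $G$, hence Polish. The subgroup $Q(N)$ is analytic, being the projection of the closed set $\{(x,y) \in P(N) \times N : p^{k-1}x = p^k y\}$. Observation \ref{index} now gives $|V_c| = 2^{\aleph_0}$.
\end{proof}

\section{Positive Side}\label{positive_side}

The next lemma completes the proof of Theorem \ref{main_th}.

\begin{lemma}\label{positive}
If (a)--(d) hold, then $G$ has a Polish group topology and is isomorphic to the automorphism group of a countable structure.
\end{lemma}

\begin{proof}
There are only countably many colors, so we may enlarge the set $A$ of (a) to include every countable $V_c$. By (b)--(d) and Observation \ref{presentation}(2), $G$ is then the product of a countable group and finitely many groups of the form $\bigoplus_{2^{\aleph_0}} \mathbb{Z}_{p^k}$.

Such a group is isomorphic to $\mathbb{Z}_{p^k}^\omega$. Indeed, Pr\"ufer's theorem \cite[Theorem 17.2]{fuchs} says that an abelian group of finite exponent is a direct sum of cyclic groups. In $\mathbb{Z}_{p^k}^\omega$ each element of order $p$ is divisible by $p^{k-1}$, so all non-zero cyclic summands have order $p^k$. By cardinality, $2^{\aleph_0}$ of them occur in the decomposition.

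Thus $G \cong \prod_{i \in I} H_i$, where $I$ and all the $H_i$ are countable, and the product of the discrete topologies is a Polish group topology. Let $M$ be the disjoint union of the sets $H_i$, with a binary relation $R_{i,h} = \{(x,xh) : x \in H_i\}$ for each $i \in I$ and $h \in H_i$. A permutation $f$ of $M$ is an automorphism if and only if it preserves each $H_i$ and satisfies $f(xh) = f(x)h$ for all $x,h \in H_i$. This says that $f$ acts on each $H_i$ as a left translation. Hence $\mathrm{Aut}(M) \cong \prod_{i \in I} H_i \cong G$.
\end{proof}

\end{document}
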